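\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}

\title{\bf Self-energy of a charge near a stationary horizon \\
and entropy bound of a charged object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the self-energy of a point charge corotating near a non-degenerate
Killing horizon, through second order in its distance from the horizon and
without spherical symmetry. The conditions required at infinity are proved for
all asymptotically flat static black holes with a connected horizon, and for all
subextremal Kerr black holes. In the Kerr case the horizon value is $e^2/4r_+$ at
every latitude, so Hod's lower bound is attained off the axis. The second order
term gives the self-force at the horizon and shows that Linet's formula for
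spherical black holes is false in general. Bekenstein's method then yields the
same entropy bound for all these black holes and all points of capture.
\end{abstract}

\section{Introduction}

Bekenstein \cite{bek1} obtained a bound on the entropy of an object by lowering
it to a horizon and invoking the generalized second law. The version for a charged
object was proposed by Zaslavskii \cite{zas} and derived in this way by Bekenstein
and Mayo \cite{bek2}, Hod \cite{hod1} and Linet \cite{lin1}. The derivation needs
the self-energy $W$ of the charge $e$. This is known in closed form for the
Schwarzschild and Reissner-Nordstr\"om metrics \cite{lea1,smi,zel} and on the axis
of the Kerr metric \cite{lea2,loh}. For any static spherical black hole, Linet
\cite{lin2} conjectured that
\begin{equation}\label{linet}
W(r_0)=\frac12e^2s\,[a(r_0)]^2,\qquad s=\frac1{a_H}\left(1-\frac{\kappa}{a_H}\right),
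\end{equation}
where $\kappa$ is the surface gravity, $a$ the potential of a unit charge inside
the hole and $a_H$ its horizon value. In a sequel \cite{lin3}, he obtained the
horizon value $e^2(a_H-\kappa)/2$ from a multipole expansion and stated
(\ref{linet}) as a consequence.

Less is known without spherical symmetry. Gibbons and Warnick \cite{gib} described
the leading near-horizon field by means of the asymptotically hyperbolic optical
metric. For the Kerr black hole, Hod \cite{hod2} deduced a lower bound on the
horizon self-energy from the area theorem and listed its value off the axis as
unknown. Bounds of the same kind on the axis are given in \cite{mac}.

Here we compute the first two terms of the near-horizon expansion of $W$, with an
error estimate, for black holes which may be distorted or rotating. The first term
extends the horizon value of \cite{lin3} and answers Hod's question for a
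corotating charge. The second is the self-force at the horizon. It obeys a
topological sum rule, and it disproves (\ref{linet}). The electromagnetic field is
throughout a minimally coupled test field. We do not enter the debate on buoyancy
\cite{unr}, which concerns only the thermodynamic step.

Section 2 sets up the geometry and the Maxwell equations. Section 3 proves the
expansion of the self-energy, and section 4 applies it to the Kerr black hole. The
entropy bound is treated in section 5, and section 6 summarizes the results and
their limits.

\section{Stationary black holes}

\subsection{Geometry near the horizon}

Let $\chi$ be a Killing vector of a smooth four-dimensional spacetime. We assume
that it generates a future horizon with constant surface gravity $\kappa>0$ and
with a compact, connected, orientable cross-section ${\cal S}$. No field equation
is imposed. In Gaussian null coordinates, $\chi=\partial_v$ and
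\[
ds^2=-N^2dv^2+2dv\,(d\lambda+\lambda\beta_Adx^A)+q_{AB}dx^Adx^B,\qquad
N^2=2\kappa\lambda+O(\lambda^2).
\]
With $t=v-(\ln\lambda)/2\kappa$, this becomes
\begin{equation}\label{metric}
ds^2=-N^2(dt+\omega)^2+h,\qquad h=q+N^{-2}(d\lambda+\lambda\beta)^2,
\end{equation}
where the one-form $\omega$ is smooth in $(\lambda,x)$. In the variable
$z=\sqrt{2\lambda/\kappa}$, the metric $h$ extends to a smooth Riemannian metric
invariant under $z\to-z$. Hence, in geodesic normal coordinates $(\ell,x)$ based
on ${\cal S}$,
\begin{equation}\label{normal}
h=d\ell^2+\gamma_\ell,\qquad \gamma_\ell=\gamma+\ell^2k+O(\ell^4),\qquad
N=\kappa\ell\,[1+\nu\ell^2+O(\ell^4)].
\end{equation}
Here $\ell$ is the proper distance from the horizon, and $\gamma_\ell$, $N/\ell$
and $\omega$ are smooth in $(\ell^2,x)$; compare \cite{med}. We fix a thin collar
${\cal C}=\{0<\ell<\ell_1\}$ and, inside it, the shell
${\cal D}=\{\ell_1/2\le\ell\le3\ell_1/4\}$.

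Let $u=\chi/N$, and let $K$ be the Gauss curvature of $\gamma$. Up to terms
$O(N^2|d\omega|^2)$, the Ricci tensor of (\ref{metric}) satisfies
$R_{uu}=\Delta_hN/N$ and $2R_{uu}+R=R_h$. At the horizon this gives
$R_{uu}=\tr k+6\nu$ and $R_{uu}+R/2=K-\tr k$. Therefore
\begin{equation}\label{ricci}
{\cal R}\equiv\lim_{\ell\to0}\left(R_{uu}+\frac13R\right)=\frac13(2K-\tr k+6\nu).
\end{equation}

\subsection{Maxwell equations}

We describe the electromagnetic field by the complex self-dual two-form ${\cal F}$
of which it is the real part. The charge inside a closed surface is
$(i/4\pi)\oint{\cal F}$. If ${\cal F}$ is invariant under $\chi$ and the current is
parallel to $\chi$, then $i_\chi{\cal F}$ is closed. We consider fields for which
$i_\chi{\cal F}=dZ$, as is automatic in a simply connected exterior. Thus $Z$ is a
potential of Ernst type \cite{ern}, and $\re Z$ is the corotating electric
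potential. In the collar,
\[
{\cal F}=(dt+\omega)\wedge dZ+iN^{-1}\star_h dZ .
\]
For a charge density $j$, the Maxwell equations $d{\cal F}=-4\pi ij\,d^3x$ reduce to
\begin{equation}\label{L}
LZ\equiv\partial_i(\sigma^{ij}\partial_jZ)=-4\pi j,\qquad
\sigma^{ij}=N^{-1}\sqrt h\,h^{ij}+i\varepsilon^{ijk}\omega_k .
\end{equation}
The matrix $\sigma$ is Hermitian. For small $\ell_1$, it is bounded above and below
by positive multiples of $\ell^{-1}h^{ij}$. By (\ref{normal}),
\begin{equation}\label{Lform}
\frac{N}{\sqrt h}L=\partial_\ell^2-\frac1\ell\partial_\ell+\Delta_{\gamma_\ell}
+p\,\ell\partial_\ell+\ell^2p^A\partial_A ,
\end{equation}
with $p$ and $p^A$ smooth in $(\ell^2,x)$.

A solution without sources near the horizon is called {\em regular} if ${\cal F}$ is
smooth on the future horizon. This is equivalent to
\begin{equation}\label{reg}
Z=Z_H+\ell^2w,\qquad Z_H\ \mbox{constant},\quad w\ \mbox{smooth in }(\ell^2,x).
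\end{equation}
Indeed, if ${\cal F}$ is smooth then so is $Z$, and (\ref{Lform}) at $\ell=0$ gives
$\Delta_\gamma Z=0$. Conversely, (\ref{reg}) makes $(dt+\omega)\wedge dZ$ smooth,
and ${\cal F}$ is twice its self-dual part.

The conditions at infinity select a linear class of {\em admissible} solutions.
Admissibility is not affected by modifying a potential inside the collar. We
require that a regular admissible solution be determined by its source and by the
charge of the hole, and that the following hold.
\begin{itemize}
\item[(i)] There is a regular admissible source-free solution $a$ for which the
hole has unit charge. We take $a_H$ real.
\item[(ii)] For each smooth $j$ supported in ${\cal D}$ with $\int j=0$, there is a
regular admissible solution $Z_j$ for which the hole is uncharged. In the collar,
$dZ_j$ depends continuously, as a distribution, on $j\in C^\infty$. Green's
reciprocity holds in the form $(Z_j)_H=\int\bar a\,j$.
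\end{itemize}
The normal electric field $E_H$ of the solution $a$ on the horizon is given by
\begin{equation}\label{EH}
\re a=a_H-\frac12\kappa E_H\ell^2+O(\ell^4),\qquad \oint_{\cal S}E_H\,dA=4\pi .
\end{equation}

We shall need a criterion of regularity. Let ${\cal H}$ be the completion of
$C_0^\infty({\cal C})$ for the norm $\|V\|^2=\int\ell^{-1}|\partial V|^2$. Its
elements satisfy the Hardy inequality $\int\ell^{-3}|V|^2\le C\|V\|^2$. {\em A
source-free solution which agrees near the horizon with an element $V$ of
${\cal H}$ is regular.} To see this, put $V=\ell^2w$ and regard $\ell$ as the radius
in $\mathbb R^4$, as in Weinstein's theory of axially symmetric potentials
\cite{wei}. The first two terms of (\ref{Lform}) become
$\partial_\ell^2+3\ell^{-1}\partial_\ell$. So $w$ solves, for $\ell\neq0$, an
elliptic equation with smooth coefficients on an open subset of
$\mathbb R^4\times{\cal S}$. By the Hardy inequality, $w$ belongs to $H^1$ there.
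The set $\ell=0$ has codimension four and hence zero capacity. Thus $w$ is a weak
solution across it, and is smooth. Being rotation invariant, it is smooth in
$(\ell^2,x)$.

\subsection{Static black holes}

The above requirements hold for every static black hole whose exterior is compact
apart from one asymptotically flat end. Here $\omega=0$, equation (\ref{L}) holds
everywhere, and admissible means $Z\to0$ at infinity.

Take the smooth functions $U$ of bounded support which are constant near the
horizon, and complete this space for the norm
$(\int\sigma^{ij}\partial_i\bar U\partial_jU)^{1/2}$. Since $N$ is bounded, the
Sobolev and trace inequalities make $U_H$ and $\int\bar Uj$ continuous. There is
therefore a unique $Z$ in this space such that
\[
\int\sigma^{ij}\partial_i\bar U\,\partial_jZ=4\pi\Big(q\,\bar U_H+\int\bar Uj\Big)
\quad\mbox{for all }U .
\]
It is regular by our criterion, it tends to zero at infinity, and the hole has
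charge $q$. The choice $q=1$, $j=0$ gives $a$, and the choice $q=0$ gives $Z_j$.
Testing each of these two equations with the other solution gives reciprocity.
Uniqueness follows from the maximum principle, by which a regular admissible
source-free solution is a multiple of $a$.

For later use, we list the data of the Reissner-Nordstr\"om metric with parameters
$M$ and $Q$, in units where $r_+=1$. We have $M=(1+Q^2)/2$, $\kappa=(1-Q^2)/2$,
$a=1/r$ and $r=1+\kappa\ell^2/2+O(\ell^4)$, and
\begin{equation}\label{RN}
K=E_H=1,\qquad \tr k=1-Q^2,\qquad \nu=\frac{2Q^2-1}6 .
\end{equation}

\section{Self-energy near the horizon}

Let a charge $e$ follow the orbit of $\chi$ through $y=(\ell_0,x_0)$, the hole being
uncharged. Take coordinates $\xi$ centred at $y$ and orthonormal there. Hadamard's
construction gives
\begin{equation}\label{had}
Z=\frac{eN(y)}{|\xi|}+Z_{\rm odd}\Big(\frac{\xi}{|\xi|}\Big)+Z_{\rm reg}+O(|\xi|),
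\end{equation}
where $Z_{\rm odd}$ is odd and the expansion may be differentiated. The constant
$Z_{\rm reg}$ does not depend on the choice of $\xi$. It is the value at $y$ of what
remains when the elementary solution is subtracted. The energy density associated
with $\chi$ is $\sigma^{ij}\partial_i\bar Z\partial_jZ/8\pi$. Integrating by parts
and absorbing the Coulomb divergence in the mass leads to the usual definition
\cite{bek2,smi,lin2}
\[
W=\frac12\,e\re Z_{\rm reg}.
\]

\begin{theorem}
Under the requirements of section 2.2, as $\ell_0\to0$ and uniformly in $x_0$,
\begin{equation}\label{main}
W=\frac12e^2(a_H-\kappa)-\frac12\kappa f(x_0)\,\ell_0^2+O(\ell_0^4\ln\ell_0),
\end{equation}
where
\begin{equation}\label{force}
f=e^2\left(E_H-\frac12K+\frac12{\cal R}\right).
\end{equation}
\end{theorem}

The second term of (\ref{main}) is minus the redshifted work $\int Nf\,d\ell$. In
this sense, $f$ is the outward self-force at the horizon.

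The proof occupies the next four subsections. We suppose $\ell_0<\ell_1/8$ and put
$\Lambda=\ell_0^4\ln(\ell_1/\ell_0)$. Constants $C$ are independent of $y$.

\subsection{Green function of the collar}

Let $X^A$ be Riemann normal coordinates of $\gamma_{\ell_0}$ centred at $x_0$. Adding
an exact form to $\omega$ does not change $L$. We may thus suppose $\omega(y)=0$,
with bounds on $\omega$ that are uniform in $y$. Put
\[
\kappa_0=\frac{N(y)}{\ell_0},\quad \tau=\ell^2-\ell_0^2,\quad
d_\pm^2=(\ell\pm\ell_0)^2+|X|^2,\quad
\sigma_0^{ij}=\frac{\delta^{ij}}{\kappa_0\ell},\quad
\sigma^{ij}=\frac{\delta^{ij}+P^{ij}}{\kappa_0\ell}.
\]
The symmetric part of $P$ is smooth in $(\tau,X)$ and vanishes at $y$. Its
$X$-derivatives at $y$ are $O(\ell_0^2)$, because $N/\ell$ is constant on
${\cal S}$. The antisymmetric part is $O(\ell d_-)$. Since $|\tau|$ and $|X|^2$ are
at most $d_+d_-$, we obtain
\begin{equation}\label{P}
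|P|\le Cd_+d_- .
\end{equation}

The equation $\partial_i(\sigma_0^{ij}\partial_jG_0)=-4\pi\delta_y$ is that of a
uniformly accelerated charge. Whittaker's solution \cite{whi}, shifted so as to
vanish at $\ell=0$, is
\begin{equation}\label{G0}
G_0=\kappa_0\left(\frac{d_+}{2d_-}+\frac{d_-}{2d_+}-1\right)
=\frac{8\kappa_0\ell^2\ell_0^2}{d_+d_-(d_++d_-)^2}.
\end{equation}
It is the Green function of hyperbolic space used in \cite{gib}. The first form
shows that $(G_0)_{\rm reg}=-\kappa_0$.

Let $G_1=\eta_0G_0$, where $\eta_0$ is a fixed smooth function of $\ell^2+|X|^2$,
equal to 1 below $\ell_1^2/16$ and to 0 above $\ell_1^2/9$. The second form of
(\ref{G0}) gives
\[
\partial_i(\sigma_0^{ij}\partial_jG_1)=-4\pi\delta_y+\rho,\qquad |\rho|\le C\ell_0^2,
\qquad |\partial G_1|\le\frac{C\ell\ell_0^2}{d_+^2d_-^2},
\]
where $\rho$ is supported in the region in which $\eta_0$ varies. Hence
\begin{equation}\label{basic}
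\int\frac{d_+^2d_-^2}{\ell}\,|\partial G_1|^2\le
C\ell_0^4\int_{d_-<\ell_1}\frac{d\ell\,d^2X}{d_+d_-^2}\le C\Lambda .
\end{equation}

Set $Y^i=(\sigma-\sigma_0)^{ij}\partial_jG_1$. By (\ref{P}) and (\ref{basic}),
$\int\ell|Y|^2\le C\Lambda$. The Lax-Milgram theorem then gives $V\in{\cal H}$ with
\begin{equation}\label{V}
\partial_i(\sigma^{ij}\partial_jV+Y^i)=-\rho,\qquad \|V\|^2\le C\Lambda .
\end{equation}
The function $G=G_1+V$ solves $LG=-4\pi\delta_y$. By the criterion of section 2.2,
it is regular and vanishes on the horizon. Near ${\cal D}$ we have $G=V$ and $LV=0$.
Interior elliptic estimates therefore give, for every $n$,
\begin{equation}\label{shell}
\|G\|_{C^n({\cal D})}\le C_n\Lambda^{1/2}.
\end{equation}

\subsection{Finite part of the Green function}

By (\ref{had}), $V$ is bounded near $y$ and $\partial V=O(1/d_-)$. The mean of $V$
over the sphere $d_-=\delta$ tends to $V_{\rm reg}=G_{\rm reg}+\kappa_0$ as
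$\delta\to0$. Two integrations by parts over the region $d_->\delta$ give, in this
limit,
\[
\int\sigma_0^{ij}\partial_iG_1\partial_jV\to4\pi V_{\rm reg}-\int\rho V,\qquad
\int\partial_iG_1\,(\sigma^{ij}\partial_jV+Y^i)\to\int\rho\,G_1 .
\]
There are no terms from the horizon, since $G_1$ and $V$ are $O(\ell^2)$. In the
second formula there is none from the small sphere either. Indeed, the vector
$\sigma\partial V+Y=\sigma\partial G-\sigma_0\partial G_0$ has zero flux through it
and is $O(1/\delta)$, while $G_1$ is constant on it up to a bounded term.

Subtracting the two formulas, we find the exact identity
\begin{equation}\label{ident}
4\pi V_{\rm reg}=-\,{\rm p.v.}\!\int\frac{P^{ij}}{\kappa_0\ell}\,\partial_iG_1\partial_jG_1
-\int\frac{P^{ij}}{\kappa_0\ell}\,\partial_iG_1\partial_jV+\int\rho\,(G_1+V).
\end{equation}
By the Schwarz inequality, (\ref{P}), (\ref{basic}) and (\ref{V}), the last two
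terms are $O(\Lambda)$. The first term contains only the symmetric part of $P$, so
$\omega$ drops out of it. This is why rotation does not affect the form of the
result.

The symmetric part has no components $P^{\ell A}$. We expand it in $(\tau,X)$.
\begin{itemize}
\item The terms in $X$, $\tau X$ and $XXX$ are odd under $X\to-X$ and contribute
nothing.
\item The remainder is $O(\tau^2+|\tau||X|^2+|X|^4)=O(d_+^2d_-^2)$. By
(\ref{basic}), it contributes $O(\Lambda)$.
\item The terms in $\tau$ and $XX$ are, up to $O(\ell_0^2)$ in their coefficients,
\[
P^{\ell\ell}=\tau\Big(\frac{\tr k}2-\nu\Big)-\frac K6|X|^2,\qquad
P^{AB}=P^{\ell\ell}\delta^{AB}-\tau k^{AB}+\frac K3\big(|X|^2\delta^{AB}-X^AX^B\big).
\]
\end{itemize}
For these last terms the principal value exists, because the part of the integrand
of order $d_-^{-3}$ is odd about $y$. Far from $y$ the integrand is
$O(\ell_0^4d_-^{-5})$. We may therefore replace $G_1$ by $G_0$ and integrate over
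the whole half-space, with an error $O(\ell_0^4)$.

By scaling, each resulting integral is $\kappa_0\ell_0^2$ times a pure number. By
rotational symmetry in $X$, the tensor $k$ enters only through its trace. Since
$\kappa_0=\kappa(1+\nu\ell_0^2)+O(\ell_0^4)$, we have proved that
\begin{equation}\label{Greg}
G_{\rm reg}=-\kappa+\kappa\ell_0^2\,(c_1K+c_2\tr k+c_3\nu)+O(\Lambda),
\end{equation}
where the real numbers $c_1$, $c_2$, $c_3$ are the same for all metrics.

\subsection{The complete potential}

Let $\mu$ be the total charge of the field $G$ inside the surface $\ell=\ell_1/2$.
By (\ref{shell}), $\mu=O(\Lambda^{1/2})$. In the field $G$, the hole has charge
$\mu-1$. Choose a smooth function $\eta(\ell)$, equal to 1 for $\ell\le\ell_1/2$ and
to 0 for $\ell\ge3\ell_1/4$, and put
\[
U=\eta\,[G-\mu(a-a_H)].
\]
This potential is regular, it has $U_H=0$, and it gives the hole the charge $-1$.
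Moreover $LU=-4\pi(\delta_y-j)$, where $j$ is supported in ${\cal D}$ and
$\|j\|_{C^n}\le C_n\Lambda^{1/2}$.

We integrate $LU$ over the collar, first against 1 and then against $\bar a$. Using
$La=0$ and the Hermiticity of $\sigma$, we find
\[
\int j=0,\qquad \int\bar a\,j=\overline{a(y)}-a_H .
\]
So (ii) applies to $j$. The potential
\begin{equation}\label{Z}
Z=e\,(a+U+Z_j)
\end{equation}
is regular and admissible, has the source $e\delta_y$, and leaves the hole
uncharged. It is thus the potential of the point charge.

Write $Z_j=(Z_j)_H+\ell^2w_j$. By (ii), the linear map $j\mapsto w_j$ into the
continuous functions on $0\le\ell\le\ell_1/4$ has a closed graph. It is therefore
continuous, so $|w_j(y)|\le C\|j\|_{C^n}$ for some $n$. Reciprocity now gives
$Z_j(y)=\overline{a(y)}-a_H+O(\Lambda)$. Also $\mu\,(a(y)-a_H)=O(\Lambda)$. Hence
\[
Z_{\rm reg}=e\,[\,2\re a(y)-a_H+G_{\rm reg}]+O(\Lambda).
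\]
With (\ref{EH}) and (\ref{Greg}), this becomes
\begin{equation}\label{Wc}
\frac{2W}{e^2}=a_H-\kappa+\kappa\ell_0^2\,(-E_H+c_1K+c_2\tr k+c_3\nu)+O(\Lambda).
\end{equation}

\subsection{Determination of the constants}

Since the $c_i$ are universal, they can be read off from static examples. In the
Reissner-Nordstr\"om metric, the exact potential \cite{lea1} gives
$W=e^2M/2r_0^2$ \cite{zel,lin2}. With the data (\ref{RN}), formula (\ref{Wc})
requires
\[
-1+c_1+c_2(1-Q^2)+c_3\,\frac{2Q^2-1}6=-\frac{1+Q^2}2\qquad\mbox{for }0\le Q^2<1 .
\]
Thus $c_1+c_2-c_3/6=1/2$ and $c_2-c_3/3=1/2$.

Next, multiply this metric by a conformal factor equal to $(1+c\ell^2)^2$ near the
horizon and to 1 far away. Then $W$, $a_H$, $\kappa$, $E_H$ and $K$ are unchanged,
and $\ell_0^2$ changes by $O(\ell_0^4)$. But $\tr k$ increases by $4c$ and $\nu$ by
$2c/3$. Therefore $c_3=-6c_2$, and
\[
c_1=c_2=\frac16,\qquad c_3=-1 .
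\]
By (\ref{ricci}), $(K+\tr k-6\nu)/6=(K-{\cal R})/2$. Formula (\ref{Wc}) is now
(\ref{main}), and the theorem is proved.

\subsection{Two consequences}

Integrate (\ref{force}) over a horizon of genus $g$ and area ${\cal A}$. By
(\ref{EH}) and the Gauss-Bonnet theorem,
\begin{equation}\label{sum}
\oint_{\cal S}f\,dA=2\pi e^2(1+g)+\frac{e^2}2\oint_{\cal S}{\cal R}\,dA .
\end{equation}
The Einstein equations give
$R_{uu}+R/3=(4\pi/3)[2\varrho+\sum_i(\varrho+p_i)]$, where $\varrho$ and $p_i$ are
the density and the pressures seen by $u$. Under the weak energy condition, the mean
self-force on the horizon is therefore repulsive and at least $2\pi e^2/{\cal A}$.
Equality holds for every vacuum horizon of spherical topology.

We next test (\ref{linet}). For a spherical horizon of radius $r_H$, we have
$K=E_H=1/r_H^2$. By (\ref{EH}), formula (\ref{linet}) would give
$f=e^2(1-\kappa/a_H)/r_H^2$. Hence
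\begin{equation}\label{diff}
W-\frac12e^2s\,[a(r_0)]^2=\frac{e^2\kappa\ell_0^2}{4r_H^2}
\left(1-r_H^2{\cal R}-\frac{2\kappa}{a_H}\right)+O(\ell_0^4\ln\ell_0).
\end{equation}
Consider the metrics with $-g_{tt}=1/g_{rr}=1-b(r)/r$. At their horizon,
$2\kappa/a_H=1-b'$ and ${\cal R}=b'/r_H^2-R/6$. The leading term of (\ref{diff}) is
then
\[
\frac1{24}\,e^2\kappa\,R(r_H)\,\ell_0^2,\qquad R=\frac{rb''+2b'}{r^2}.
\]
So (\ref{linet}) fails for every such black hole whose scalar curvature does not
vanish at the horizon.

An example is $b=2M-Q^2/(r+c)$ with $0<|Q|<M$ and small $c>0$. It satisfies the
dominant energy condition and has $R=2cQ^2/[r^2(r+c)^3]$. The argument of
\cite{lin2} supposes that the homogeneous part of the potential is spherically
symmetric. This need not be so, because the position of the charge breaks the
symmetry.

\section{The Kerr black hole}

Consider the Kerr metric with mass $M$ and angular momentum $M\alpha$, where
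$|\alpha|<M$. In Boyer-Lindquist coordinates, put
\[
\Delta=r^2-2Mr+\alpha^2,\quad \zeta=r-i\alpha\cos\theta,\quad
\Omega=\frac{\alpha}{r_+^2+\alpha^2},\quad \kappa=\frac{r_+-M}{r_+^2+\alpha^2}.
\]
The vector $\chi=\partial_t+\Omega\partial_\varphi$ becomes spacelike far from the
axis, and a corotating charge radiates. The argument of section 2.3 therefore does
not apply.

Condition (i) is met by the Coulomb field, whose potential is
\begin{equation}\label{aK}
a=\frac{1-\alpha\Omega\sin^2\theta}{\zeta}-i\Omega\cos\theta,\qquad
a_H=\frac{r_+}{r_+^2+\alpha^2}.
\end{equation}
To exclude incoming radiation, we call an invariant field admissible if it is the
late-time limit of a Maxwell field with the same source and with two further
properties. That field is initially a multiple of the Coulomb field outside a
bounded region. It is also smooth up to the future horizon, apart from having the
singularity of the invariant field at a point charge. The constant in $\re Z$ is
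fixed by requiring its azimuthal mean to vanish at infinity.

\subsection{Verification of the conditions at infinity}

Let $\Phi_0$, $\Phi_1$, $\Phi_2$ be the Maxwell scalars in the Kinnersley tetrad. The
functions $\psi_+=\Delta\Phi_0$ and $\psi_-=\zeta^2\Phi_2/\Delta$ solve the
Teukolsky equations \cite{teu} in the normalization which is regular on the future
horizon. We use two known facts.

The first is Millet's decay theorem (\cite{mil}, Theorem 1.1), valid for all
$|\alpha|<M$. Let $\tilde t$ be a time function equal, up to constants, to advanced
time near the horizon and to retarded time at large $r$. For smooth initial data of
bounded support, the theorem implies
\begin{equation}\label{decay}
|\psi_\pm|\le\frac{C\,r^{1/4}}{\tilde t^{1/2}\,(r+\tilde t)}\qquad
(\tilde t\ge1,\ r\ge r_+).
\end{equation}
On the remaining bounded interval of $\tilde t$, we have $\psi_\pm=O(1/r)$, because
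null infinity is smooth and the Maxwell equations are conformally invariant.

The second is that the source-free Maxwell equations express $d(\zeta^2\Phi_1)$
linearly in $\psi_\pm$ and their first derivatives \cite{fac,teu}; see \cite{ben} for
a systematic treatment of the middle component. The constant of integration is fixed
by the charge. So a family of uncharged source-free fields tends to zero as
distributions whenever $\psi_\pm\to0$ locally uniformly.

{\em Uniqueness.} Two evolving fields as above, with the same source and charge,
differ by a smooth uncharged solution of bounded support. By the two facts, this
difference tends to zero.

{\em Existence.} Given $j$ as in (ii), write $-4\pi ij\,d^3x=d\Pi$. Since $\int j=0$,
we may take the two-form $\Pi$ supported near ${\cal D}$, and linear and continuous
in $j$. Let $\vartheta$ be a smooth step from 0 to 1, and let ${\cal F}^T$ be the
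retarded self-dual solution of
\[
d{\cal F}^T=d\,[\vartheta(\tilde t+T)\,\Pi].
\]
It has no charge inside any sphere which avoids the support of $\Pi$.

The derivative $\partial_T{\cal F}^T$ is the translate along $\chi$ of one fixed
retarded field, whose source is compactly supported in spacetime. The bound
(\ref{decay}) applies to this field and is integrable in $\tilde t$. Hence the
components $\psi_\pm$ of ${\cal F}^T$ converge as $T\to\infty$, locally uniformly up
to the horizon, and their limits are $O(r^{-1/4})$. By the second fact, applied to
${\cal F}^T-{\cal F}^{T'}$, the whole field converges as a distribution. The limit
${\cal F}_j$ is invariant under $\chi$ and has the source $j$. It depends
continuously on $j$, by the Banach-Steinhaus theorem. In the open collar it is
smooth, since (\ref{L}) is elliptic.

{\em Regularity.} In ingoing Kerr coordinates, the Teukolsky operator acting on an
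invariant $\psi_-$ is
\[
\Delta\partial_r^2+4(r-M)\partial_r-2\Omega(r^2-r_+^2)\partial_r\partial_\varphi
+\partial_\theta^2+\frac{(1-\alpha\Omega\sin^2\theta)^2}{\sin^2\theta}\,\partial_\varphi^2
+\dots
\]
The dots stand for angular terms of order at most one. Regard $\sqrt{r-r_+}$ as the
radius in $\mathbb R^4$. Since $\alpha\Omega<1$, the operator is then smooth and
elliptic near $\{0\}\times S^2$. A bounded solution cannot be singular on a set of
codimension four, so $\psi_-$ is smooth up to the horizon.

In a tetrad regular on the horizon, two of the Maxwell equations are ordinary
differential equations in $r$ with smooth coefficients. One gives $\Phi_1$ from
$\psi_-$, and the other gives $\psi_+$ from $\Phi_1$. Integrating them inwards shows
that ${\cal F}_j$ is regular.

{\em Reciprocity.} Both sides of $(Z_j)_H=\int\bar aj$ are unchanged by averaging
over $\varphi$. We may thus suppose that ${\cal F}_j$ is stationary and axisymmetric,
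and hence smooth. For $\psi=\psi_+/\Delta$ or $\psi=\psi_-$, the Teukolsky equation
then says that $\sqrt\Delta\,\psi\,{\rm e}^{i\varphi}$ is harmonic in the flat space
with cylindrical coordinates $\sqrt\Delta\sin\theta$, $(r-M)\cos\theta$, $\varphi$
\cite{lin4}. This harmonic function is $o(r)$ and has azimuthal number one. It is
therefore $O(r^{-2})$, with the corresponding decay of its derivatives.

It follows that $\Phi_0$ and $\Phi_2$ are $O(r^{-3})$ and that
$d(\zeta^2\Phi_1)=O(r^{-2})$. As the total charge vanishes, ${\cal F}_j=O(r^{-3})$.
So $dZ_j=O(r^{-2})$, and we normalize $Z_j$ to vanish at infinity.

Let ${\cal F}_a$ be the Coulomb field, and put
$\Theta=\bar a\,{\cal F}_j+Z_j\bar{\cal F}_a$. Forms of opposite duality have zero
exterior product, so
\[
d\Theta=i_\chi(\bar{\cal F}_a\wedge{\cal F}_j)+\bar a\,d{\cal F}_j
=-4\pi i\,\bar a\,j\,d^3x .
\]
The flux of $\Theta$ vanishes at infinity, since $a$ is bounded. At the horizon it
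equals $4\pi i(Z_j)_H$. The Stokes theorem gives the reciprocity relation, and (ii)
is proved.

\subsection{Self-energy and self-force}

The theorem now applies. From (\ref{aK}), the horizon value of the self-energy is
\begin{equation}\label{WK}
W_H=\frac{e^2M}{2(r_+^2+\alpha^2)}=\frac{e^2}{4r_+}
\end{equation}
at every latitude. This is the contribution of the self-field to
${\cal E}-\Omega{\cal J}$, where ${\cal E}$ and ${\cal J}$ are the energy and the
angular momentum delivered to the hole. It is exactly the lower bound which Hod
derived for ${\cal J}=0$ (\cite{hod2}, equation (17)).

Put $\Sigma=r_+^2+\alpha^2\cos^2\theta$. From (\ref{aK}), we find
$E_H=(r_+^2-\alpha^2\cos^2\theta)/\Sigma^2$. The Gauss curvature is
$K=2Mr_+(r_+^2-3\alpha^2\cos^2\theta)/\Sigma^3$ \cite{sma}, and ${\cal R}=0$.
Therefore
\begin{equation}\label{fK}
f=e^2\,\frac{r_+^3(r_+-M)+\alpha^2\cos^2\theta\,(3Mr_+-\alpha^2\cos^2\theta)}{\Sigma^3}.
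\end{equation}
This force is repulsive everywhere. On the equator it tends to zero in the extremal
limit. At the poles it equals $e^2Mr_+/(r_+^2+\alpha^2)^2$, in agreement with the
exact result on the axis \cite{lea2,loh}. This is an independent check, since the
constants $c_i$ were fixed by static metrics alone.

\section{Entropy bound of a charged object}

We now make the thermodynamic assumptions of \cite{bek2,lin2}. The generalized second
law holds, buoyancy is neglected, and the self-energy of the object is that of a
point charge at its centre. A hole of mass $m$ and angular momentum $J$ with a small
test charge $q$ obeys, its other parameters being fixed, the first law
\[
dm=\frac{\kappa}{2\pi}\,dS_{bh}+\Omega\,dJ+qa_H\,dq .
\]
To second order in $q$, this gives
$S_{bh}=\overline S_{bh}(m,J)-\pi a_Hq^2/\kappa$.

Let an object of mass $\epsilon$, charge $e$, radius $\ell$ and entropy $S$ corotate
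with its centre at the distance $\ell$ above an arbitrary point of the horizon. Its
conserved quantity associated with $\chi$ is
\[
{\cal E}-\Omega{\cal J}=\epsilon N+qe\re a+W .
\]
On capture, $m$, $J$ and $q$ increase by ${\cal E}$, ${\cal J}$ and $e$. To first
order in $\epsilon$ and second order in the charges, the entropy of the hole changes
by
\[
\delta S_{bh}=\frac{2\pi}{\kappa}\left({\cal E}-\Omega{\cal J}-qea_H-\frac12e^2a_H\right).
\]
When we insert (\ref{normal}), (\ref{EH}) and (\ref{main}), both $a_H$ and $\kappa$
cancel:
\begin{equation}\label{dS}
\delta S_{bh}=2\pi\left(\epsilon\ell-\frac12e^2\right)
+\pi\ell^2\,(2\nu\epsilon\ell-qeE_H-f)+O(\ell^4\ln\ell).
\end{equation}
The second term is of relative order $\ell^2$ divided by the square of the size of
the hole. It disappears when the hole is taken large. The generalized second law
$S\le\delta S_{bh}$ then gives
\begin{equation}\label{bound}
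S\le2\pi\left(\epsilon\ell-\frac12e^2\right),
\end{equation}
whatever the shape and the rotation of the hole, and wherever the object is captured.

\section{Conclusion}

Near a non-degenerate Killing horizon, a corotating charge has the self-energy
\[
W=\frac12e^2(a_H-\kappa)-\frac14e^2\kappa\,(2E_H-K+{\cal R})\,\ell_0^2
+O(\ell_0^4\ln\ell_0).
\]
The distant geometry enters only through the field of the charged hole, by way of
$a_H$ and $E_H$. The horizon value found by Linet thus needs neither spherical
symmetry nor staticity. His formula for other positions fails in general at the next
order, even in spherical symmetry.

The expansion is proved for all asymptotically flat static black holes with a
connected non-degenerate horizon, and for all subextremal Kerr black holes. For other
rotating black holes it is conditional on the requirements of section 2.2. Degenerate
horizons are not covered. The bound (\ref{bound}) rests in addition on the
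assumptions stated in section 5. Within them, distorting the hole, spinning it or
moving the point of capture gives the same bound as the Schwarzschild black hole.

\end{document}
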